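# Shadowing corrections to the gluon distribution at very small $x$: global solution of the GLR-MQ equation and its saturation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the very small $x$ behavior of the gluon distribution from the Gribov-Levin-Ryskin-Mueller-Qiu (GLR-MQ) equation with running coupling, without a Regge ansatz. For an explicit class of initial conditions, which contains the usual shadowed power-like inputs, we prove that the solution exists for all $x\le x_0$ and $Q^2\ge Q_0^2$, is positive, and stays below $1.37$ times the saturation value $G_{sat}$. For every nonnegative solution with a saturating input we then find the leading correction to $G_{sat}$ as $x\to0$, with a controlled error. It is a Bessel function whose amplitude is given in closed form by the input. Unless this amplitude vanishes, the distribution crosses $G_{sat}$ infinitely often, and its exponent $\lambda^s$ oscillates about zero with an envelope $(\ln 1/x)^{-5/4}$. The corresponding limit of $\partial F_2^s/\partial\ln Q^2$ is also obtained.

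*Keywords*: shadowing correction; GLR-MQ equation; gluon saturation; small $x$

*PACS*: 12.38.Bx, 12.38.-t, 13.60.Hb

---

At small values of the Bjorken variable $x$, deep inelastic scattering probes a proton made mostly of gluons. The linear DGLAP equations [1] make the gluon distribution $G(x,Q^2)=xg(x,Q^2)$ grow without limit as $x$ decreases. Gribov, Levin and Ryskin [2] and Mueller and Qiu [3] showed that gluon recombination opposes this growth. In the double logarithmic approximation their equation reads, for $x\le x_0$,

$$
\frac{\partial G}{\partial\ln Q^2}=\frac{dG_b}{d\ln Q^2}+\int_x^{x_0}\frac{dx'}{x'}\left[\frac{3\alpha_s}{\pi}G(x',Q^2)-\frac{81\alpha_s^2}{16R^2Q^2}G^2(x',Q^2)\right].\tag{1}
$$

Here $R$ is the radius of the region occupied by the gluons, and $G_b(Q^2)=G(x_0,Q^2)$ is the prescribed distribution at the edge of the unshadowed region. The two terms in the bracket balance at

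$$
G_{sat}\equiv S=\frac{16R^2Q^2}{27\pi\alpha_s(Q^2)}.\tag{2}
$$

Boroun [4] studied Eq. (1), with constant $G_b$, by inserting the form $G\propto x^{-\lambda^s}$. He obtained an approximate exponent $\lambda^s$ and a taming of the rise at $R=5$ and $2\ \mathrm{GeV}^{-1}$. The Regge ansatz was later carried to higher orders [5], and approximate solutions were constructed by Laplace transforms [6]. The equation has also been solved numerically, with recent applications to nuclei [7]. Exact particular solutions are known when the coefficients are simplified [8]. Most recently Cai, Wang and Chen [9] found a travelling wave at fixed coupling and left the running coupling open. The region $G\sim G_{sat}$ was examined early on [10], and $G_{sat}$ has long been expected to be the limiting value of $G$ [11].

We know of no proof that the solution with a given input remains finite and positive, or of the law by which it approaches $G_{sat}$. The difficulty is that Eq. (1) is hyperbolic and has no maximum principle once $G>G_{sat}/2$. We settle both questions below. Several of the tools are borrowed. Energy functionals for damped hyperbolic fronts appear in Ref. [12], and the completion of squares is Bogomolny's [13]. The removal of quadratic terms follows the normal form and modified energy methods [14]. A related boundary layer at the light cone occurs in the integrable Maxwell-Bloch system [15].

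We take $\alpha_s=4\pi/(\beta_0t)$, with $t=\ln(Q^2/\Lambda^2)$ and $\beta_0=11-2N_f/3$, and define

$$
Y=\ln\frac{x_0}{x},\qquad \xi=\frac{12}{\beta_0}\ln\frac{t}{t_0},\qquad k=\frac{d\ln S}{d\xi}=\frac{\beta_0(t+1)}{12},\qquad \varepsilon=\frac{d\ln k}{d\ln S}=\frac{t}{(t+1)^2}.
$$

The index $0$ on $t,k,S$ and on the functions $u,h$ below denotes the value at $Q_0^2$. We also set

$$
u=\frac GS,\qquad h=\frac{G_b}{S},\qquad f(u)=u(1-u),\qquad P(u)=(1-u)^2(1+2u),\qquad a=\frac1{20}.
$$

Then Eq. (1) becomes $\partial_Y\partial_\xi G=Sf(u)$. Throughout, $G_b$ is three times continuously differentiable and $u_0(Y)$ once, with $u_0(0)=h_0$. The input is assumed to saturate, in the sense that $u_0-1$ and $du_0/dY$ vanish faster than any power of $1/Y$.

Our first result uses three further conditions on the data:

i) $t_0\ge4.8$, so that $\varepsilon\le1/7$. The function $G_b$ is nondecreasing in $Q^2$, $h$ is nonincreasing, and $0<h_0\le1/2$.

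ii) $u_0$ is nondecreasing, and $k_0\,du_0/dY\ge f(u_0)$ wherever $u_0\le1/6$.

iii) The input satisfies

$$
X_0\equiv\int_{u_0\ge a}\left(3k_0\frac{du_0}{dY}-\sqrt{P(u_0)}\right)^2\frac{dY}{k_0}<\frac87.\tag{3}
$$

*Under conditions i)–iii), Eq. (1) has a unique solution for all $x\le x_0$ and $Q^2\ge Q_0^2$, and*

$$
G_b(Q_0^2)\le G(x,Q^2)<\frac{1+\sqrt3}{2}\,G_{sat}(Q^2).\tag{4}
$$

*If $G$ reaches $G_{sat}$ at some $x$, it exceeds $\frac35G_{sat}$ at all smaller $x$ and the same $Q^2$.*

The second result does not need i)–iii). Define the constant

$$
C=\frac{dG_b}{d\xi}\Big|_{\xi=0}-k_0S_0+S_0\int_0^\infty f(u_0)\,dY.\tag{5}
$$

*Every solution that is nonnegative for all $Y\ge0$ and $0\le\xi\le L$ satisfies, as $Y\to\infty$ and uniformly in $0\le\xi\le L$,*

$$
G(x,Q^2)=G_{sat}(Q^2)+C\sqrt{\frac{\xi}{Y}}\,J_1\!\left(2\sqrt{\xi Y}\right)+O(Y^{-1}),\tag{6}
$$

$$
\lambda^s(x,Q^2)\equiv\frac{\partial\ln G}{\partial\ln(1/x)}=-\frac{C}{G_{sat}(Q^2)}\,\frac{\xi}{Y}\,J_2\!\left(2\sqrt{\xi Y}\right)+O(Y^{-3/2}).\tag{7}
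$$

The Bessel terms are of order $Y^{-3/4}$ and $Y^{-5/4}$, so they dominate the errors. Such functions are suggested by linearizing about $G_{sat}$. What has to be proved is that the solution reaches the linear regime, and that the nonlinear evolution leaves the amplitude (5) unchanged. Both proofs also hold at fixed coupling, where $\xi=(3\alpha_s/\pi)\ln(Q^2/Q_0^2)$, $k$ is constant and $\varepsilon=0$.

Let us first check the conditions for the shadowed input [16] used in Ref. [4],

$$
G(x,Q_0^2)=\frac{G^u(x)}{1+[G^u(x)-G^u(x_0)]/S_0},\tag{8}
$$

with $G^u\propto x^{-\lambda}$. It obeys $du_0/dY=\lambda f(u_0)$, so ii) holds when $\kappa\equiv k_0\lambda\ge1$. Taking $u_0$ as the integration variable in Eq. (3), and extending the range down to $a$ if $h_0>a$, we find

$$
X_0\le\tfrac32P(a)\,\kappa+\frac{\ln20-19/400}{\kappa}-H(a),
$$

where

$$
H(u)=6\left|\int_1^u\sqrt{P}\,du\right|=\frac65\left[3\sqrt3-(2-u)(1+2u)^{3/2}\right].
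$$

We have $H(a)=3.5357$. The bound on $X_0$ is convex in $\kappa$, and equals $0.902$ at $\kappa=1$ and $1.125$ at $\kappa=9/4$. Hence ii) and iii) hold for $1\le\kappa\le9/4$.

For $N_f=4$, $Q_0^2=5\ \mathrm{GeV}^2$ and $\Lambda=0.2\ \mathrm{GeV}$ we have $t_0=4.83$ and $k_0=4.05$, and this range contains $0.25\le\lambda\le0.55$. The condition $h_0\le1/2$ allows $G(x_0,Q_0^2)\le6$ at $R=2\ \mathrm{GeV}^{-1}$ and $G(x_0,Q_0^2)\le37$ at $R=5\ \mathrm{GeV}^{-1}$. For this input

$$
C=S_0\left[\frac{1-h_0}{\lambda}-k_0(1-\gamma_0h_0)\right],\qquad \gamma_0=\frac{d\ln G_b}{d\ln S}\Big|_{Q_0^2}\in[0,1].\tag{9}
$$

Thus $C<0$ in the whole range, except when $\kappa=\gamma_0=1$.

We now turn to the evolution in $Q^2$. Put $\tau=\ln(S/S_0)$, $v=k\,\partial_Yu$, $r=\partial_\tau u$ and $p=u+r=S^{-1}\partial_\tau G$. Then Eq. (1) gives

$$
\partial_\tau v=f-(1-\varepsilon)v,\qquad k\,\partial_Yp=f,\qquad k\,\partial_Yr=f-v.\tag{10}
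$$

Since $dP/du=-6f$, we obtain two identities,

$$
\partial_\tau\frac{9v^2}{k}+3\,\partial_YP=-\frac{9(2-\varepsilon)v^2}{k},\tag{11}
$$

$$
\partial_\tau\frac Pk+3\,\partial_Y(1-p)^2=-\frac{6u(1-u)^2+\varepsilon P}{k}.\tag{12}
$$

As long as $u\ge0$, the right sides are nonpositive and $P\ge(1-u)^2$. Integration over rectangles then shows that, on any bounded interval of $\tau$,

$$
\sup_\tau\int\left[v^2+P\right]dY<\infty,\qquad \sup_Y\int(1-p)^2d\tau<\infty.\tag{13}
$$

The difference $W=G-S$ has $\partial_\tau W=S(p-1)$. By Eq. (13), $W\to0$ as $Y\to\infty$ for each $\tau$, and $W$ is Hölder continuous in $\tau$ uniformly in $Y$. Therefore $W\to0$ uniformly on bounded intervals of $\tau$.

These bounds also allow us to continue the solution. Suppose it is known up to $\tau_1$, with $\inf_YG(Y,\tau_1)>0$. After one integration in $\xi$, the equation $\partial_Y\partial_\xi G=Sf(u)$ is a locally Lipschitz ordinary differential equation in $Y$ for continuous functions on $[\tau_1,\tau_1+\delta]$. Its solution is unique and continues while it is bounded. While $u\ge0$, Eq. (12) gives $|W(Y,\tau)-W(Y,\tau_1)|\le c\sqrt\delta$, with $c$ independent of $Y$. So for small $\delta$ the solution stays positive and bounded for all $Y$. The step $\delta$ is uniform as long as $\tau_1$ is bounded and $\inf_YG$ is bounded away from zero.

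To prove Eq. (4) we follow the energy behind the level $u=a$. Suppose that $v>0$ at every point where $u=a$. Then the set where $u<a$ is an interval $[0,Z(\tau))$, possibly empty, and $z\equiv u(Z,\tau)=\max(h,a)$ lies in $[a,1/2]$. Define

$$
E=\int_Z^\infty(9v^2+P)\frac{dY}{k},\qquad X=E-H(z),\qquad X_*=\frac32-\frac52\varepsilon.
$$

Note that $X_*\ge8/7$ is nondecreasing in $\tau$, and that $X(0)=X_0$. We shall show that the two properties

$$
v>0\ \text{ wherever }u=a,\qquad X<X_*\tag{14}
$$

persist for all $\tau$. They hold at $\tau=0$. Assume that they hold, with $u>0$, on an interval $[0,\tau_1)$.

We first bound $u$. Since $9v^2+P\ge6|v|\sqrt P$, the passage from $z$ to $1$ contributes at least $H(z)$ to $E$. An excursion from $1$ to a value $u$, followed by the return to $1$, contributes at least $2H(u)$ more. On such an excursion, therefore,

$$
H(u)<\tfrac34-\tfrac54\varepsilon.
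$$

At $u_+=(1+\sqrt3)/2$ we have $f=-1/2$ and $H=0.7504$. On $[1,u_+]$ we have $|dH/df|=6(u-1)\sqrt{1+2u}/(2u-1)\le\sqrt6<5/2$. It follows that

$$
u<u_+,\qquad f(u)\ge-\tfrac12(1-\varepsilon).\tag{15}
$$

Also $H(3/5)=0.7533>3/4$, so $u$ cannot return to $3/5$ after reaching $1$. At a point where $u\le3/5$ we thus have $f\ge0$ at all smaller $Y$. Since $p\ge0$ at $Y=0$, Eq. (10) gives

$$
p\ge0,\quad\text{that is}\quad r\ge-u,\qquad\text{wherever }u\le3/5.\tag{16}
$$

So $G$ cannot decrease with $\tau$ where $u\le3/5$, and $G\ge\min\{G(Y,0),3S_0/5\}\ge G_b(Q_0^2)$.

Next we bound the slope from below. Let

$$
\varphi(u)=\ln\frac{3}{5u}+\frac54u-\frac{19}{12},\qquad
\Psi(u)=\begin{cases}f(u),&u\le a,\\ \min\{f(a),\,u\varphi(u)\},&a\le u\le3/5,\\ -1/2,&u\ge3/5.\end{cases}
$$

The function $\Psi$ is continuous, because $\varphi(a)=0.964>1-a$ and $\varphi(3/5)=-5/6$. The derivative of $u\varphi$ is convex, positive at $a$ and negative at $3/5$, so it changes sign once. Hence $\Psi$ is nonincreasing for $u\ge a$. Since $\varphi(1/6)<0$, condition ii) gives $y\equiv v-\Psi(u)\ge0$ at $\tau=0$. At fixed $Y$ and for almost all $\tau$,

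$$
\partial_\tau y+(1-\varepsilon)y=f-(1-\varepsilon)\Psi-r\,\frac{d\Psi}{du},\tag{17}
$$

where the last term is omitted at the corners of $\Psi$.

Where $\Psi=-1/2$, the right side of Eq. (17) is nonnegative by Eq. (15). Where $\Psi=f(a)$, it is nonnegative because $f(u)\ge f(a)$. Where $\Psi=u\varphi$, Eq. (16) shows that it is at least $u(u/4+\varepsilon\varphi)$. This too is nonnegative, since $\varepsilon\le1/7$ and

$$
\min_u\left(\varphi+\tfrac74u\right)=\ln\tfrac95-\tfrac7{12}>0.
$$

For $u<a$, the right side is $\varepsilon f-(1-2u)r\ge-\max(r,0)$. In that region $k\,\partial_Yr=-y$, and $r\le0$ at $Y=0$. Hence $r\le Zm/k_0$, where $m(\tau)=\sup_Y\max(-y,0)$. On bounded intervals we conclude that $m(\tau)\le c\int_0^\tau m\,d\tau'$, and so $m=0$. We have proved

$$
v\ge f(u)\quad\text{and}\quad r\le0\qquad\text{wherever }u\le a.\tag{18}
$$

Finally we estimate the energy. We add Eqs. (11) and (12), integrate from $Z$ to a large $Y$, and discard the nonnegative outgoing flux. If $Z>0$, then $dZ/d\tau=-kr/v\ge0$, and the motion of the endpoint contributes $r(9v^2+P)/v\le6r\sqrt P$. If $Z=0$, the term $6r\sqrt P$ comes instead from $-dH(z)/d\tau$. In both cases, in the integrated sense,

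$$
\frac{dX}{d\tau}\le K(r)-D,\qquad K(r)=3P(z)+3(1-z-r)^2+6r\sqrt{P(z)},\tag{19}
$$

where $r=r(Z,\tau)\in[-z,0]$ and

$$
D=\int_Z^\infty\left[9(2-\varepsilon)v^2+6u(1-u)^2+\varepsilon P\right]\frac{dY}{k}.
$$

Choose $\mu=3/11+\varepsilon$. Then

$$
D-\mu E=\int_Z^\infty\left[9\left(\tfrac{19}{11}-2\varepsilon\right)v^2+\tfrac{60}{11}(u-a)(1-u)^2\right]\frac{dY}{k}\ \ge\ c_\varepsilon I(z),
$$

with

$$
c_\varepsilon=\tfrac6{11}\sqrt{60(19-22\varepsilon)},\qquad I(z)=\int_z^1(1-u)\sqrt{u-a}\,du.
$$

Using $K(0)=6(1-z)^2(1+z)$, we can write Eq. (19) as

$$
\frac{dX}{d\tau}\le\mu(X_*-X)+K(r)-K(0)-\Gamma(z,\varepsilon),\qquad \Gamma=c_\varepsilon I+\mu(H+X_*)-K(0).\tag{20}
$$

We claim that $\Gamma\ge K(r)-K(0)$. The function $\Gamma$ is concave in $\varepsilon$. From $H\ge6\sqrt3\,I$ and $I\le I(a)=0.23457$ we get

$$
\Gamma(z,\tfrac17)-\Gamma(z,0)\ge0.065+\tfrac17H-1.6\,I>0,
$$

so it is enough to take $\varepsilon=0$. There $c_0=18.4167$, and

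$$
\frac{\partial\Gamma}{\partial z}=(1-z)\left[6(1+3z)-c_0\sqrt{z-a}-\tfrac{18}{11}\sqrt{1+2z}\right]\ge0,
$$

because the Cauchy-Schwarz inequality bounds the sum of the two subtracted terms by $12\sqrt{3z}\le6(1+3z)$. Two values are needed:

$$
\Gamma(a,0)=4.3200+1.3734-5.6858>0.007,\qquad \Gamma(\tfrac25,0)=2.4388+0.8451-3.0240>0.25.
$$

Since $K$ is convex in $r$, it remains to examine $K(-z)-K(0)=3z(2-z-2\sqrt{P(z)})$. For $z\le2/5$ this is negative, as $4P-(2-z)^2=z(4-13z+8z^2)>0$. On $[2/5,1/2]$ the last factor increases with $z$, so the expression is below $0.13$. This proves the claim.

Eq. (20) now shows that $(X-X_*)\exp\int_0^\tau\mu\,d\tau'$ is nonincreasing. The lower bound on $G$ lets us continue the solution beyond $\tau_1$. By Eq. (18), $v\ge f(a)$ on the level $u=a$ at $\tau_1$. That level lies in a bounded range of $Y$, so the first property in Eq. (14) persists for a while. The integrated energy inequality then holds across $\tau_1$ with a bounded boundary term. Thus $X$ cannot jump upward, and $X<X_*$ persists as well. The same argument starts the evolution at $\tau=0$. Hence Eq. (14) holds for all $\tau$, and the first result is proved.

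In order to obtain the exponent at very small $x$, we fix $L$ and consider any nonnegative solution on $0\le\xi\le L$. From here on a prime denotes $\partial_\xi$, and $\|\cdot\|$ and $\|\cdot\|_q$ are the $L^2$ and $L^q$ norms on $(0,L)$. The sign $\lesssim$ means an inequality up to a constant that depends on $L$ and the solution but not on $Y$. We call a term *negligible* if it vanishes faster than any power of $1/Y$. With $b=1/S$,

$$
\partial_YW'+W+bW^2=0.\tag{21}
$$

We know from Eq. (13) that $\|W\|_\infty\to0$. Integrating Eq. (21) along $\xi=0$ shows that $W'(Y,0)-C$ is negligible, which is the origin of Eq. (5).

For integer $n$ let $\Phi_n=(\xi/Y)^{n/2}J_n(2\sqrt{\xi Y})$. These functions are entire in $\xi$ and $Y$, and

$$
\Phi_n'=\Phi_{n-1},\qquad \partial_Y\Phi_n=-\Phi_{n+1},\qquad |\Phi_n|\lesssim(\xi/Y)^{n/2}(1+\xi Y)^{-1/4}.\tag{22}
$$

The combination $\Theta=\Phi_1^2-2\Phi_0\Phi_2$ is $O(\xi^3)$ as $\xi\to0$. By Eq. (22) and the recurrence $J_1(s)+J_3(s)=4J_2(s)/s$,

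$$
(\partial_Y\partial_\xi+1)\Theta=\Phi_1^2+2\Phi_{-1}\Phi_3=3\Phi_1^2-4\Phi_1\Phi_2/\xi.
$$

We can therefore cancel the leading quadratic term in Eq. (21) with the approximate solution

$$
U=C\Phi_1-\tfrac13bC^2\Theta+W(Y,0)+\xi\,[W'(Y,0)-C].
$$

Up to terms that are negligible together with their $\xi$ derivatives, its residual $F=\partial_YU'+U+bU^2$ is

$$
F=\tfrac43bC^2\,\Phi_1\Phi_2/\xi-\tfrac13b'C^2\,\partial_Y\Theta-\tfrac23b^2C^3\Phi_1\Theta+\tfrac19b^3C^4\Theta^2.
$$

Here $\Phi_1\Phi_2/\xi=Y^{-2}\omega(\xi Y)$, where $\omega(s)=\sqrt s\,J_1(2\sqrt s)J_2(2\sqrt s)$ is entire and $|\omega^{(j)}(s)|\lesssim(1+s)^{-j/2}$. The other terms are products of at least two $\Phi_n$ with total index at least three. For $Y\ge1$ and $j=0,1,2$, it follows that

$$
|\partial_\xi^jU|\lesssim Y^{-3/4+j/2}\,\xi^{-\nu_j},\quad(\nu_0,\nu_1,\nu_2)=(0,\tfrac14,\tfrac34),\qquad |\partial_\xi^jF|\lesssim Y^{j-2}(1+\xi Y)^{-j/2}.\tag{23}
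$$

The remainder $\Delta=W-U$ satisfies $\Delta=\Delta'=0$ at $\xi=0$, $\|\Delta\|_\infty\to0$, and

$$
\partial_Y\Delta'+\Delta+b\Delta^2=-N,\qquad N=2bU\Delta+F.\tag{24}
$$

At $\xi=0$ we have $N=0$, and $N'=F'$ is negligible. Hence $\Delta''(Y,0)$ is bounded.

We estimate $\Delta$ for $Y\ge Y_1$, with $Y_1$ large, through the norms $A_0=\|\xi^{-3/4}\Delta\|$ and $A_1=\|\xi^{-1/4}\Delta'\|$. Multiply Eq. (24) by $\xi^{-1/2}\Delta'$ and integrate by parts. The boundary term at $L$ has the favorable sign. The terms containing $U$ or $\Delta^3$ are $o(1)A_0^2$, since $\Delta$, $U$ and $\xi U'$ tend to zero uniformly. Thus

$$
\frac{dA_1^2}{dY}+\frac14A_0^2\lesssim Y^{-2}A_1.\tag{25}
$$

With $\eta(T)=A_1(T)+1/T$, this gives

$$
A_1(Y)\le A_1(T)+c/T\quad(Y\ge T),\qquad\int_T^\infty A_0^2\,dY\lesssim\eta(T)^2.\tag{26}
$$

In particular $A_1$ is bounded.

To turn this into a decay rate we need a higher derivative. Differentiating Eq. (24) once and twice, we find the identity

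$$
\begin{aligned}
&\partial_Y\left[\tfrac12\Delta'''^2+\tfrac53b\Delta''^3\right]+\left[\tfrac12(1+2b\Delta)\Delta''^2+2b\Delta'^2\Delta''\right]'\\
&\quad=b'(\Delta\Delta''^2+2\Delta'^2\Delta'')-\Delta'''(4b'\Delta\Delta'+b''\Delta^2+N'')-5b\Delta''^2(2b\Delta\Delta'+b'\Delta^2+N').
\end{aligned}\tag{27}
$$

The cubic term on the left was chosen to cancel $5b\Delta'\Delta''^2$, which would otherwise appear on the right and is too large. Define

$$
B^2=MY+\int_0^L\left(\Delta'''^2+\tfrac{10}3b\Delta''^3\right)d\xi.
$$

Since $\|\Delta'\|$ is bounded, interpolation gives $\|\Delta''\|_3^3\lesssim(1+\|\Delta'''\|)^{7/4}$. So for a large constant $M$, the quantity $B^2$ is comparable to $Y+\|\Delta'''\|^2$. We shall use

$$
\|\Delta\|_\infty^2\lesssim A_0A_1\lesssim A_1^2,\qquad\|\Delta'\|_\infty^2\lesssim A_1\|\Delta''\|,\qquad\|\Delta''\|^2\lesssim A_1B,\qquad A_1^3\lesssim A_0^2B.\tag{28}
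$$

The first three are standard one-dimensional interpolation inequalities. For the last one, integrate $\int\xi^{-1/2}\Delta'^2d\xi$ by parts. Hardy's inequality $\|\Delta'/\xi\|\le2\|\Delta''\|$ bounds the bulk terms by $A_0\|\Delta''\|$, and the boundary term is $\lesssim A_1(A_0\|\Delta''\|)^{1/2}$. Hence $A_1^2\lesssim A_0\|\Delta''\|$, and the third inequality completes the argument.

We now integrate Eq. (27) over $\xi$. The boundary term at $0$ is bounded. After completing the square, the one at $L$ contributes at most a constant times $\|\Delta'\|_\infty^4\lesssim A_1^3B$. The terms with $b'$ or $b''$ are $\lesssim A_1^2B$, and the term $\Delta\Delta'\Delta''^2$ is $\lesssim A_0^{1/2}A_1^{9/4}B^{5/4}$. The terms with $N$ are $\lesssim B(\|N''\|+Y^{-1})$, and Eq. (23) gives

$$
\|N''\|\lesssim Y^{-1/2}+Y^{1/4}A_0+Y^{-1/4}A_1+Y^{-3/4}(A_1B)^{1/2}.
$$

Dividing by $B\gtrsim Y^{1/2}$, we arrive at

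$$
\frac{dB}{dY}\lesssim Y^{-1/2}+A_1^2+Y^{1/4}A_0+Y^{-1/4}A_1+Y^{-3/4}(A_1B)^{1/2}+A_0^{1/2}A_1^{9/4}B^{1/4}.\tag{29}
$$

Let $\sigma(T)=T^{-1}\sup_{Y_1\le Y\le T}B$. Integrating Eq. (29) over $[T,2T]$, with Eq. (26) and Hölder's inequality, we get

$$
\sigma(2T)\le\tfrac12\sigma(T)+c\left[T^{-1/2}+\eta^2+T^{-1/4}\big(\eta+\sigma(2T)\big)+\eta^{11/4}\sigma(2T)^{1/4}\right],
$$

where $\eta=\eta(T)$. For large $T$, Young's inequality and the boundedness of $\eta$ reduce this to

$$
\sigma(2T)\le\tfrac23\sigma(T)+c\left[T^{-1/2}+\eta(T)^2\right].\tag{30}
$$

Therefore $\sigma$ is bounded, and Eq. (28) gives $A_0^2\gtrsim A_1^3/Y$. As $A_0^2$ is integrable, $\liminf A_1=0$, and then $\eta\to0$ by Eq. (26).

On $[T/2,T]$, Eqs. (25) and (28) also give

$$
\frac{dA_1}{dY}\le-\frac{c_1A_1^2}{T\sigma(T)}+\frac{c_2}{T^2},\qquad c_1>0.
$$

Comparison with the Riccati equation yields $A_1(T)\lesssim\sigma+(\sigma/T)^{1/2}$. Since $\sigma\gtrsim T^{-1/2}$, this means $\eta\lesssim\sigma$, and so $\eta^2=o(\sigma)$. For large $T$, Eq. (30) becomes $\sigma(2T)\le0.7\,\sigma(T)+cT^{-1/2}$. Because $0.7<2^{-1/2}$, we conclude that $\sigma\lesssim T^{-1/2}$. Thus

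$$
A_1\lesssim Y^{-1/2},\qquad\|\Delta''\|\lesssim1,\qquad\int_T^\infty A_0^2\,dY\lesssim T^{-1}.\tag{31}
$$

Multiplying Eq. (24) by $e^{-\xi}\partial_Y\Delta$ gives, in addition,

$$
\frac{d}{dY}\int_0^Le^{-\xi}\left(\tfrac12\Delta^2+\tfrac13b\Delta^3\right)d\xi\le\tfrac12\|N\|^2\lesssim Y^{-3/2}\|\Delta\|^2+Y^{-4}.
$$

By Eq. (31), each interval $[Y/2,Y]$ contains a point where $\|\Delta\|\lesssim Y^{-1}$. Hence $\|\Delta\|\lesssim Y^{-1}$ for all large $Y$.

It remains to pass to pointwise bounds. The full source $\Omega=b\Delta^2+N$ vanishes at $\xi=0$, and $\Omega'(Y,0)$ is negligible. The estimates above give

$$
\|\Omega\|_1\lesssim Y^{-7/4},\qquad\|\Omega'\|_1\lesssim Y^{-5/4},\qquad\|\Omega''\|_1\lesssim Y^{-3/4}+Y^{1/4}A_0.
$$

Summing over dyadic intervals with Eq. (31), we have $\int_{Y_1}^Y\|\Omega''\|_1\,dY'\lesssim Y^{1/4}$. With $*$ denoting convolution over $[0,\xi]$, the solution of Eq. (24) is given by Riemann's formula,

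$$
\Delta(Y)=\Phi_0(Y-Y_1)*\Delta'(Y_1)-\int_{Y_1}^Y\Phi_0(Y-Y')*\Omega(Y')\,dY'.\tag{32}
$$

For $n\ge0$ and any differentiable $\psi$, we have $\Phi_n*\psi=\psi(0)\Phi_{n+1}+\Phi_{n+1}*\psi'$. For $n\ge1$, we have $\|\Phi_n(Y)\|_\infty\lesssim(1+Y)^{-n/2-1/4}$. We apply the first rule twice to the initial term in Eq. (32), twice for $Y'\le Y/2$, and once for $Y'\ge Y/2$. The three contributions are

$$
O(Y^{-5/4}),\qquad O(Y^{-5/4}\,Y^{1/4}),\qquad O(Y^{1/4}\,Y^{-5/4}).
$$

Thus $\Delta=O(Y^{-1})$. Since $\Theta=O(Y^{-3/2})$, Eq. (6) follows.

For $\int_0^\xi\Delta\,d\xi'$, the kernel $\Phi_0$ in Eq. (32) is replaced by $\Phi_1$. The first two contributions gain a factor $Y^{-1/2}$. In the third we use $\|\Omega\|_1$ directly and obtain $O(Y^{1/4}Y^{-7/4})$. So $\int_0^\xi\Delta\,d\xi'=O(Y^{-3/2})$, and Eq. (21) gives

$$
\partial_YG=\partial_YW(Y,0)-\int_0^\xi(W+bW^2)\,d\xi'=-C\Phi_2+O(Y^{-3/2}).
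$$

Division by $G=S+O(Y^{-3/4})$ proves Eq. (7).

When $C\ne0$ and $Q^2>Q_0^2$, Eq. (6) takes the form

$$
G-G_{sat}=\frac{C\,\xi^{1/4}}{\sqrt\pi\,Y^{3/4}}\cos\left(2\sqrt{\xi Y}-\frac{3\pi}4\right)+O(Y^{-1}).\tag{33}
$$

Both $G-G_{sat}$ and $\lambda^s$ therefore change sign infinitely often. The saturation value is the limit of $G$, but it is not an upper bound, although the input (8) lies everywhere below it. The travelling wave of Ref. [9] approaches $G_{sat}$ as a power of $x$ and belongs to the exceptional case $C=0$.

The same result fixes the scaling violation of the structure function. With the coefficients of Ref. [4], but without the Regge form, the shadowed slope is

$$
\frac{\partial F_2^s}{\partial\ln Q^2}=\frac{5\alpha_s}{9\pi}\int_{x/x_0}^1\left[s^2+(1-s)^2\right]G\!\left(\frac xs,Q^2\right)ds-\frac5{18}\,\frac{27\alpha_s^2}{160R^2Q^2}\,G^2.
$$

The range $\ln(1/s)>Y/2$ is negligible, because $G$ is bounded. In the rest of the range, $\Phi_1(Y+\ln s)-\Phi_1(Y)=O(Y^{-5/4}|\ln s|)$. The integral is therefore $\frac23(S+C\Phi_1)+O(Y^{-1})$, while the last term equals $-\alpha_sG^2/(36\pi S)$. We obtain

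$$
\frac{\partial F_2^s}{\partial\ln Q^2}=\frac{148\,R^2Q^2}{729\,\pi^2}+\frac{17\alpha_s}{54\pi}\,C\sqrt{\frac\xi Y}\,J_1\!\left(2\sqrt{\xi Y}\right)+O(Y^{-1}).\tag{34}
$$

To conclude, we have proved that the GLR-MQ equation with running coupling tames the gluon distribution at every $x\le x_0$ and $Q^2\ge Q_0^2$, for all data satisfying i)–iii). The bound (4) has the same form for the hot-spot and the conventional radius. The saturation exponent, obtained in Ref. [4] from an ansatz, is given at very small $x$ by Eq. (7), with an amplitude fixed by the input alone.

These are statements about the double logarithmic equation (1), without quarks or the regular part of the splitting function. Conditions i)–iii) are sufficient and are not claimed to be necessary. We verified them for power-like $G^u$, and another parametrization requires its own check of them. Eqs. (6), (7) and (34) are asymptotic and have not been compared with HERA data. Higher recombination terms are important when $G\sim G_{sat}$ [17], so the oscillations should be regarded as a property of the two-ladder truncation. They also give an analytic test for numerical solutions of Eq. (1).
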